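\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Cut}{\mathrm{Cut}}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\para}[1]{\bigskip\noindent{\bf #1}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Multiplicative Inequalities on the Positive Grassmannian $\Gr(3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded ratio is a Laurent monomial in Pl\"ucker coordinates that is bounded on the positive Grassmannian. We prove that all bounded ratios on $\Gr(k,n)$ factor into primitive cross-ratios if and only if $\Gr(k,n)$ has finite cluster type, by settling the remaining case $k=3$, $n\geq 9$. In this case no short list can replace the primitive ratios. The cone of bounded ratios on $\Gr(3,n)$ needs exponentially many generators, it is not generated by ratios that involve boundedly many columns, and deciding whether a ratio is bounded is coNP-complete. The reason is that a face of the polar cone projects onto the cut cone of a complete graph.
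\end{abstract}

\maketitle

\section{Introduction}

\para{1.1.}
The positive Grassmannian $\Gr_{>0}(2,n)$ consists of the $2$-planes in $\R^n$ whose Pl\"ucker coordinates $p_{ij}$ are all positive. Each diagonal $(i,j)$ of an $n$-gon gives a cross-ratio
\[
u_{ij}=\frac{p_{i,j+1}\,p_{i+1,j}}{p_{ij}\,p_{i+1,j+1}},
\]
and the Pl\"ucker relation shows that $u_{ij}<1$. These $n(n-3)/2$ inequalities account for all multiplicative inequalities: a Laurent monomial in the $p_{ij}$ is bounded on $\Gr_{>0}(2,n)$ exactly when it is a product of the $u_{ij}$; see \cite{GGS}.

On $\Gr(k,n)$, one adds the same $k-2$ indices to the four factors of $u_{ij}$ and obtains the \emph{primitive ratios}. We say that $\Gr(k,n)$ has the \emph{factorization property} if every bounded Laurent monomial in its Pl\"ucker coordinates is a product of primitive ratios. Since $\Gr_{>0}(k,n)$ is the space of totally positive $k\times(n-k)$ matrices, this property describes all multiplicative inequalities among the minors of such matrices.

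\para{1.2.}
The conjecture that factorization always holds grew out of the work of Fallat, Gekhtman and Johnson \cite{FGJ}, Skandera \cite{Sk}, and Boocher and Froehle \cite{BF}. Soskin and Gekhtman \cite{SG} disproved it for $4\times4$ matrices, that is, for $\Gr(4,8)$. Gekhtman, Greenberg and Soskin \cite{GGS} proved it for $\Gr(2,n)$, $\Gr(3,6)$, $\Gr(3,7)$ and $\Gr(3,8)$. Up to duality, these are the Grassmannians of finite cluster type \cite{Sc}. Neither result applies to $\Gr(3,n)$ with $n\geq9$, and to our knowledge this case has remained open.

We give a bounded ratio on nine columns that does not factor in any $\Gr(3,n)$ (Theorem~\ref{thm:nine}). It follows that the factorization property is equivalent to finite cluster type (Theorem~\ref{thm:class}).

\para{1.3.}
One may still hope that a few more types of ratios suffice when $k=3$, or at least that boundedness is easy to test. Our main results rule this out. Every generating set of the cone of bounded ratios on $\Gr(3,n)$ has at least $1.5^{(n-19)/6}$ elements, and for no fixed $m$ is the cone generated, for all $n$, by ratios that involve at most $m$ columns (Theorem~\ref{thm:gens}). Deciding whether a ratio of minors of a totally positive matrix with three rows is bounded is coNP-complete, and deciding whether it is at most $1$ is coNP-hard (Theorem~\ref{thm:hard}). By Section~1.1, three rows is the least number for which any of this can happen.

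\para{1.4.}
A point of $\Gr_{>0}(3,n)$ determines a convex $n$-gon in the projective plane. We let the polygon collapse onto a triangle. The determinant of three points, one on each side, then becomes the binomial $1+xyz$ of Menelaus' theorem. On the whole of $\Gr_{>0}(3,n)$, this binomial lies between two Laurent monomials in Pl\"ucker coordinates (Lemma~\ref{lem:sandwich}). After tropicalization it produces the absolute value of a linear form, and with enough such forms we encode all line metrics $|a_i-a_j|$. This exhibits the cut cone as a projection of a face of the polar cone of bounded ratios (Theorem~\ref{thm:face}).

The cut cone has appeared before in the theory of bounded ratios: Huang, Huh, Soskin and Wang \cite{HHSW} showed that it governs bounded ratios of entries of Lorentzian matrices. See \cite{BK,BRS} for later work in that setting. Our proofs do not use those results.

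\section{Background on ratios and positive tropicalization}

In this section we fix notation and state the known results that we use. Throughout, $2\leq k\leq n-2$, and $[n]=\{1,\dots,n\}$ is ordered cyclically.

\para{2.1.}
For a $k$-subset $I\subset[n]$, let $p_I>0$ be the Pl\"ucker coordinate on $\Gr_{>0}(k,n)$. Subscripts are always read as sets. A \emph{ratio} is a formal monomial $R=\prod_Ip_I^{c_I}$ with integer exponents and $\sum_Ic_I=0$. It is \emph{bounded} if it is bounded above on $\Gr_{>0}(k,n)$. We identify $R$ with its exponent vector, and for a real function $\pi$ on $k$-subsets we write
\[
\langle R,\pi\rangle=\sum_Ic_I\,\pi(I).
\]
Let $\B_{k,n}$ be the cone of real vectors $(c_I)$ with $\sum_I c_I=0$ for which $\prod_Ip_I^{c_I}$ is bounded.

\para{2.2.}
Let $S$ be a $(k-2)$-subset, and let $a,b,c,d\notin S$ be distinct and cyclically ordered. Define
\[
U_S(a,b;c,d)=\frac{p_{Sad}\,p_{Sbc}}{p_{Sac}\,p_{Sbd}}=U_S(c,d;a,b).
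\]
The primitive ratios are $u_{ij}(S)=u_{ji}(S):=U_S(i,i+1;j,j+1)$. The three-term Pl\"ucker relation says that
\begin{equation}\label{eq:u}
U_S(a,b;c,d)+U_S(b,c;d,a)=1.
\end{equation}
For $k=2$ this is the relation among dihedral coordinates in \cite{Br}, called the extended $u$-equation in \cite[Section~10.1]{AHL}. In particular, every $U_S(a,b;c,d)$ takes values in $(0,1)$.

If $s$ lies strictly between $c$ and $d$, then cancelling Pl\"ucker coordinates gives
\begin{equation}\label{eq:split}
U_S(a,b;c,d)=
\begin{cases}
U_S(a,b;c,s)\,U_S(a,b;s,d)&\text{if } s\notin S,\\
U_{(S\setminus s)\cup d}(a,b;c,s)\,U_{(S\setminus s)\cup c}(a,b;s,d)&\text{if } s\in S.
\end{cases}
\end{equation}
Induction on the total length of the arcs from $a$ to $b$ and from $c$ to $d$ shows, as in \cite{BF}, that \emph{every $U_S(a,b;c,d)$ is a product of primitive ratios}.

\para{2.3.}
There is a parametrization $\R_{>0}^{k(n-k)}\cong\Gr_{>0}(k,n)$ in which every $p_I$ is a nonzero polynomial with positive coefficients \cite{Po,SW1}. Let $\Trop p_I(\mathbf t)$ be the maximum of $\mathbf m\cdot\mathbf t$ over the exponent vectors $\mathbf m$ of this polynomial. Let
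\[
\T_{k,n}=\big\{I\mapsto \Trop p_I(\mathbf t)+r \ \big|\ \mathbf t\in\R^{k(n-k)},\ r\in\R\big\}
\]
be the positive tropical Grassmannian. It is a finite union of rational polyhedral cones, so the set $\C_{k,n}$ of finite sums of its elements is a rational polyhedral cone. The following test is standard; compare \cite{SG}.

\begin{Proposition}\label{prop:polar}
The cones $\B_{k,n}$ and $\C_{k,n}$ are polar to each other. In particular, a ratio $R$ is bounded if and only if $\langle R,\pi\rangle\leq0$ for all $\pi\in\T_{k,n}$.
\end{Proposition}

\begin{proof}
We have $\log p_I(e^{\mathbf t})=\Trop p_I(\mathbf t)+O(1)$ uniformly in $\mathbf t$. The function $\sum_Ic_I\Trop p_I$ is positively homogeneous, so it is bounded above exactly when it is nonpositive.
\end{proof}

The same estimate shows that if $\pi\in\T_{k,n}$ comes from $\mathbf t$, then
\begin{equation}\label{eq:limit}
\langle R,\pi\rangle=\lim_{T\to\infty}T^{-1}\log R\big(e^{T\mathbf t}\big).
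\end{equation}
By a theorem of Speyer and Williams \cite{SW2} and of Arkani-Hamed, Lam and Spradlin \cite{ALS}, the set $\T_{k,n}$ consists of the functions $\pi$ that satisfy
\begin{equation}\label{eq:dressian}
\pi(Sac)+\pi(Sbd)=\max\big(\pi(Sab)+\pi(Scd),\ \pi(Sad)+\pi(Sbc)\big)
\end{equation}
for all $S$ and all cyclically ordered $a,b,c,d\notin S$. We need this only for membership in coNP.

\para{2.4.}
For $J\subset[N]$, the \emph{cut} $\delta^J\in\R^{\binom N2}$ has $\delta^J_{ij}=1$ if exactly one of $i,j$ lies in $J$, and $\delta^J_{ij}=0$ otherwise. The cuts generate the \emph{cut cone} $\Cut_N$. For $a\in\R^N$ we have
\begin{equation}\label{eq:line}
(|a_i-a_j|)_{i<j}=\int_\R\delta^{\{i\,|\,a_i>v\}}\,dv\ \in\ \Cut_N.
\end{equation}
We use two results from combinatorial optimization. Deciding whether an unweighted graph has a cut with at least $K$ edges is NP-complete \cite{GJS}. The second result is due to Kaibel and Weltge, and sharpens a theorem of Fiorini, Massar, Pokutta, Tiwary and de Wolf \cite{FMPTW}.

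\begin{Theorem}[\cite{KW}]\label{thm:KW}
Suppose that a polyhedron defined by linear equations and $g$ linear inequalities maps linearly onto the correlation polytope $\operatorname{conv}\{bb^T\mid b\in\{0,1\}^m\}$, where $m\geq1$. Then $g\geq1.5^m$.
\end{Theorem}

\section{Factorization into primitive ratios}

In this section we determine which Grassmannians have the factorization property.

\para{3.1.}
The inequality in the following theorem is the condition for finite cluster type.

\begin{Theorem}\label{thm:class}
The Grassmannian $\Gr(k,n)$ has the factorization property if and only if
\[
(k-2)(n-k-2)\leq3.
\]
\end{Theorem}

We prove this in Section~3.4. The new case is supplied by the ratio
\begin{equation}\label{eq:R}
R_\star=\frac{u_{27}(5)\cdot u_{15}(7)\,u_{57}(3)\,u_{58}(2)\cdot u_{48}(3)\,u_{24}(7)\,u_{14}(8)}{u_{15}(9)\,u_{48}(1)},
\end{equation}
which involves only the columns $1,\dots,9$.

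\begin{Theorem}\label{thm:nine}
Let $n\geq9$. Then $R_\star<2$ on $\Gr_{>0}(3,n)$, but $R_\star$ is not a product of primitive ratios, even with nonnegative real exponents.
\end{Theorem}

\para{3.2. Proof of Theorem~\ref{thm:nine}: the bound.}
If the pairs $\{i,i+1\}$, $\{j,j+1\}$, $\{l,l+1\}$ are disjoint, then
\[
t_{ijl}:=\frac{u_{ij}(l+1)}{u_{ij}(l)}=\prod_{\alpha,\beta,\gamma\in\{0,1\}}p_{i+\alpha,\,j+\beta,\,l+\gamma}^{\,(-1)^{\alpha+\beta+\gamma}}
\]
is symmetric in $i,j,l$. Therefore
\begin{align*}
u_{15}(9)&=u_{15}(7)\,\frac{(t_{157}t_{257})\,t_{158}}{t_{257}}
=u_{15}(7)\cdot\frac{u_{57}(3)}{u_{57}(1)}\cdot\frac{u_{58}(2)}{u_{58}(1)}\cdot\frac{u_{27}(5)}{u_{27}(6)},\\
u_{48}(1)&=u_{48}(3)\,\frac{t_{247}}{(t_{247}t_{248})\,t_{148}}
=u_{48}(3)\cdot\frac{u_{24}(7)}{u_{24}(9)}\cdot\frac{u_{14}(8)}{u_{14}(9)}\cdot\frac{u_{27}(5)}{u_{27}(4)}.
\end{align*}
All primitive ratios lie in $(0,1)$, so the numerator of \eqref{eq:R} is smaller than both $u_{15}(9)$ and $u_{48}(1)$. Thus $R_\star<1/\max(u_{15}(9),u_{48}(1))$. On the other hand, \eqref{eq:u} and \eqref{eq:split} give
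\begin{align*}
1-u_{15}(9)&=U_9(2,5;6,1)\\
&=U_9(2,4;6,1)\,U_9(4,5;6,8)\,U_8(4,5;9,1)\,U_1(4,5;8,9)\\
&<U_1(4,5;8,9)=u_{48}(1).
\end{align*}
Hence $\max(u_{15}(9),u_{48}(1))>1/2$, and $R_\star<2$.

\para{3.3. Proof of Theorem~\ref{thm:nine}: the obstruction.}
For a function $\pi$ on triples, put
\[
w_{ij}(s)=-\langle u_{ij}(s),\pi\rangle=\pi(s,i,j)+\pi(s,i+1,j+1)-\pi(s,i,j+1)-\pi(s,i+1,j).
\]
It suffices to find $\pi$ with all $w_{ij}(s)\geq0$ and $\langle R_\star,\pi\rangle>0$. We build it from two kinds of matroid rank functions, which are closely related to the planar basis of Early \cite{Ea}. Write $(i,j]$ for the cyclic interval $\{i+1,\dots,j\}$.

First let $\sigma_{ij}(I)=\min(1,|I\cap(i,j]|)$. For this function, $w_{ij}(s)$ equals $1$ if $s\notin(i,j]$ and $0$ if $s\in(i,j]$. All other $w$'s vanish, because replacing $h$ by $h+1$ in $I$ does not change $\sigma_{ij}(I)$ unless $h\in\{i,j\}$.

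Next, for cyclically ordered $i,j,l$, let $A=(i,j]$, $B=(j,l]$, $C=(l,i]$, and
\[
\tau_{ijl}(I)=\min\big(3,\ 1+|I\setminus A|,\ 2+|I\cap C|\big).
\]
This depends only on the intervals containing the three elements of $I$. It equals $1$ on triples of type $AAA$, equals $2$ on the types $AAB$, $AAC$, $ABB$, $BBB$, and equals $3$ on the other five types. For this function,
\[
w_{ij}(s)=\tau(sCA)+\tau(sAB)-\tau(sCB)-\tau(sAA),
\]
and $w_{jl}(s)$, $w_{li}(s)$ are given by the same expression with $A,B,C$ rotated. Substituting the values, we find that
\[
w_{ij}(s)=1\ \text{ for } s\in C,\qquad w_{jl}(s)=1\ \text{ for } s\in A,\qquad w_{li}(s)=1\ \text{ for } s\in B,
\]
and that all other $w$'s vanish.

Now take
\[
\pi=\tau_{157}-\tau_{257}+\tau_{247}-\tau_{248}+\sigma_{25}+\sigma_{48}+\sigma_{82}.
\]
In the following table, the entry ``$ij\colon s,s',\dots$'' lists the $s\notin\{i,i+1,j,j+1\}$ with $w_{ij}(s)=1$. The range $10,\dots,n$ is empty when $n=9$.
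\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|lll}
\tau_{157}&15\colon 8,\dots,n&57\colon 2,3,4&17\colon 6\\
\tau_{257}&25\colon 8,\dots,n,1&57\colon 3,4&27\colon 6\\
\tau_{247}&24\colon 8,\dots,n,1&47\colon 3&27\colon 5,6\\
\tau_{248}&24\colon 9,\dots,n,1&48\colon 3&28\colon 5,6,7\\
\sigma_{25}+\sigma_{48}+\sigma_{82}&25\colon 7,\dots,n,1&48\colon 10,\dots,n,1,2,3&28\colon 4,5,6,7\\ \hline
\pi&15\colon 8,\dots,n&48\colon 10,\dots,n,1,2&27\colon 5\\
&25\colon 7&57\colon 2&17\colon 6\\
&24\colon 8&47\colon 3&28\colon 4
\end{array}
\]
Every negative contribution cancels, so all $w_{ij}(s)$ for $\pi$ lie in $\{0,1\}$. Of the seven factors in the numerator of \eqref{eq:R}, only $u_{27}(5)$ has $w=1$. Both factors in the denominator have $w=1$. Therefore $\langle R_\star,\pi\rangle=-1+2>0$. \qed

\para{3.4. Proof of Theorem~\ref{thm:class}.}
Complementation $I\mapsto[n]\setminus I$ identifies $\Gr_{>0}(k,n)$ with $\Gr_{>0}(n-k,n)$ and preserves primitive ratios. So assume $k\leq n-k$. If $(k-2)(n-k-2)\leq3$, then $k=2$, or $k=3$ and $n\leq8$, and the factorization property is proved in \cite{GGS}. If $k=3$ and $n\geq9$, it fails by Theorem~\ref{thm:nine}. Finally, let $k\geq4$. By Lemma~\ref{lem:delete} and complementation, the property survives when $n-k$ or $k$ is lowered by one. If it held for $\Gr(k,n)$, it would thus hold for $\Gr(4,8)$, contrary to \cite{SG}. \qed

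\section{Polygons near a triangle}

In this section we bound the Menelaus binomial above and below by ratios, and show that both bounds are attained in a limit. From now on $k=3$, so that the determinant $[vv'v'']$ of any three cyclically ordered columns is a Pl\"ucker coordinate.

\para{4.1.}
Choose three cyclically ordered columns, and change basis so that they are the standard vectors $e_1,e_2,e_3$. Let $X$ be a column between $e_1$ and $e_2$, let $Y$ be one between $e_2$ and $e_3$, and let $Z$ be one between $e_3$ and $e_1$. After rescaling them by positive numbers, we have
\begin{equation}\label{eq:coords}
X=(1,x,-\xi),\qquad Y=(-\eta,1,y),\qquad Z=(z,-\zeta,1),
\end{equation}
with all six parameters positive. The coordinates
\[
x=\frac{[e_1Xe_3]}{[Xe_2e_3]},\qquad y=\frac{[e_1e_2Y]}{[e_1Ye_3]},\qquad z=\frac{[e_2e_3Z]}{[e_1e_2Z]}
\]
are ratios. Put $D=[Xe_2e_3][e_1Ye_3][e_1e_2Z]$, and attach to the triple $(X,Y,Z)$ the ratios
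\[
P=\frac{[XYZ]\,[e_1e_2e_3]^2}{D},\qquad
Q=\frac{[XYe_3][e_1YZ][Xe_2Z]\,[e_1e_2e_3]^3}{D^2},\qquad
H=\frac{P^2}{xyz}.
\]
None of these is affected by the normalization \eqref{eq:coords}. Let $h(\ell)=2\log(1+e^\ell)-\ell$, so that $|\ell|\leq h(\ell)\leq|\ell|+\log4$.

\begin{Lemma}\label{lem:sandwich}
On $\Gr_{>0}(3,n)$ we have $Q\geq1$ and $P/Q\leq1+xyz\leq P$. Consequently,
\begin{equation}\label{eq:sandwich}
\log\big(H/Q^2\big)\leq h(\log xyz)\leq\log H.
\end{equation}
\end{Lemma}

\begin{proof}
In the coordinates \eqref{eq:coords},
\[
P=1+xyz+x\eta+z\xi+\zeta(y-\xi\eta),\qquad Q=(1+x\eta)(1+y\zeta)(1+z\xi).
\]
Since $y-\xi\eta=[Xe_2Y]>0$, we get $P\geq1+xyz$. Also
\[
P\leq1+xyz+x\eta+y\zeta+z\xi\leq(1+xyz)\,Q.\qedhere
\]
\end{proof}

\para{4.2.}
Suppose that we prescribe positive values of $x$, strictly increasing from $e_1$ to $e_2$, and likewise values of $y$ and $z$ on the other two sides. Define columns by \eqref{eq:coords}, with
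\begin{equation}\label{eq:bulge}
\xi=\frac{\varepsilon x}{1+x},\qquad\eta=\frac{\varepsilon y}{1+y},\qquad\zeta=\frac{\varepsilon z}{1+z}.
\end{equation}

\begin{Lemma}\label{lem:degenerate}
Every Pl\"ucker coordinate of this configuration is a polynomial in $\varepsilon$ whose lowest nonzero coefficient is positive. This coefficient has degree $1$ if the three columns belong to one closed side of the triangle, and degree $0$ otherwise.
\end{Lemma}

\begin{proof}
At $\varepsilon=0$ the columns are distinct points, cyclically ordered on the boundary of the triangle $e_1e_2e_3$. Three of them that are not on one side therefore have positive determinant. By symmetry, it remains to treat the side from $e_1$ to $e_2$. Let $f(x)=x/(1+x)$, and regard $e_1$ as the column with $x=0$. For $x<x'<x''$ we have
\[
[XX'X'']=-\varepsilon\det\begin{pmatrix}1&x&f(x)\\1&x'&f(x')\\1&x''&f(x'')\end{pmatrix},
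\qquad [XX'e_2]=\varepsilon\big(f(x')-f(x)\big).
\]
Both are positive multiples of $\varepsilon$, since $f$ is strictly concave and strictly increasing.
\end{proof}

\para{4.3.}
The function $h$ is an average of translates of the absolute value. Namely, let $\mu$ be the logistic probability measure on $\R$, with distribution function $1/(1+e^{-v})$. Then
\begin{equation}\label{eq:logistic}
h(\ell)=\int_\R|\ell+v|\,d\mu(v).
\end{equation}
Indeed, both sides have derivative $2/(1+e^{-\ell})-1$, and both equal $\ell+o(1)$ as $\ell\to\infty$.

\section{The cut cone as a projection of a face}

In this section we encode cuts of a complete graph by ratios on $\Gr(3,n)$, and deduce the lower bounds announced in Section~1.3.

\para{5.1.}
Let $N\geq2$ and $n\geq6N+2$. Name the columns, in cyclic order,
\[
e_1,\ X_1',X_1,\dots,X_N',X_N,\ \ast,\dots,\ast,\ e_2,\ Y_1,Y_1',\dots,Y_N,Y_N',\ e_3,\ Z_{2N},Z_{2N-1},\dots,Z_2,
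\]
where the stars are $n-6N-2$ spare columns. Denote their coordinates by $x_i',x_i,y_j,y_j',z_m$. Let $H_{ij}$ and $Q_{ij}$ be the ratios attached to $(X_i,Y_j,Z_{i+j})$, and let $H_{ij}'$ be the ratio $H$ attached to $(X_i',Y_j',Z_{i+j})$. For $i<j$ put
\[
E_{ij}=H_{ij}'\,H_{jj}\,H_{jj}'.
\]
These definitions are designed around one identity. If
\[
\ell_{ij}=\log(x_iy_jz_{i+j}),\qquad\ell_{ij}'=\log(x_i'y_j'z_{i+j}),\qquad a_i=\log(x_i/x_i'),
\]
then
\begin{equation}\label{eq:key}
\ell_{ij}-(a_i-a_j)=\ell_{ij}'+\ell_{jj}-\ell_{jj}'.
\end{equation}
Thus $\ell_{ij}$ measures $a_i-a_j$, with an error controlled by $E_{ij}$.

By Lemma~\ref{lem:sandwich} we have $Q_{ij}\geq1$ and $E_{ij}\geq1$. Hence these ratios pair nonnegatively with $\C_{3,n}$, and
\[
\F=\big\{\pi\in\C_{3,n}\ \big|\ \langle Q_{ij},\pi\rangle=\langle E_{ij},\pi\rangle=0\text{ for all }i<j\big\}
\]
is a face of $\C_{3,n}$.

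\begin{Theorem}\label{thm:face}
The linear map $\pi\mapsto(\langle H_{ij},\pi\rangle)_{i<j}$ sends $\F$ onto $\Cut_N$.
\end{Theorem}

For integer weights $\gamma=(\gamma_{ij})_{1\leq i<j\leq N}$, define the ratio
\[
R_\gamma=\prod_{i<j}H_{ij}^{\gamma_{ij}}\,\big(Q_{ij}^2E_{ij}\big)^{-|\gamma_{ij}|}.
\]

\begin{Theorem}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}
\item $R_\gamma\leq1$ on $\Gr_{>0}(3,n)$;
\item $R_\gamma$ is bounded;
\item $\gamma\cdot\delta^J\leq0$ for every $J\subset[N]$.
\end{enumerate}
\end{Theorem}

\para{5.2.}
These two theorems have the following consequences.

\begin{Theorem}\label{thm:gens}\
\begin{enumerate}
\item For $n\geq20$, every generating set of the cone $\B_{3,n}$ has at least $1.5^{(n-19)/6}$ elements.
\item Fix $m$. For all sufficiently large $n$, some bounded ratio on $\Gr(3,n)$ is not a product of nonnegative real powers of bounded ratios that each involve at most $m$ columns.
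\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:hard}
Given $n$ in unary and a ratio $R$ on $\Gr(3,n)$, it is coNP-complete to decide whether $R$ is bounded, and coNP-hard to decide whether $R\leq1$ on $\Gr_{>0}(3,n)$. This holds whether the exponents are written in binary or in unary.
\end{Theorem}

\para{5.3. Proof of Theorem~\ref{thm:face}.}
We first show that the image lies in $\Cut_N$. An element of $\F$ is a sum of elements of $\T_{3,n}$, and each summand lies in $\F$ because $\F$ is a face. So let $\pi\in\F\cap\T_{3,n}$. Applying \eqref{eq:limit} to \eqref{eq:sandwich} gives, for every triple $(X,Y,Z)$,
\begin{equation}\label{eq:tropsandwich}
\langle H,\pi\rangle-2\langle Q,\pi\rangle\leq|\langle xyz,\pi\rangle|\leq\langle H,\pi\rangle.
\end{equation}
Let $\bar\ell_{ij}$, $\bar\ell'_{ij}$, $\bar a_i$ be the pairings of $\pi$ with $x_iy_jz_{i+j}$, $x_i'y_j'z_{i+j}$, $x_i/x_i'$. They satisfy \eqref{eq:key}. Since $\langle E_{ij},\pi\rangle=0$, the right inequality in \eqref{eq:tropsandwich} forces $\bar\ell'_{ij}=\bar\ell_{jj}=\bar\ell'_{jj}=0$. Since $\langle Q_{ij},\pi\rangle=0$, we conclude that
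\[
\langle H_{ij},\pi\rangle=|\bar\ell_{ij}|=|\bar a_i-\bar a_j|.
\]
By \eqref{eq:line}, this vector lies in $\Cut_N$.

Conversely, let $J\subset[N]$. Put $\alpha_i=2$ for $i\in J$ and $\alpha_i=1$ otherwise. For $\lambda>1$, prescribe
\[
x_i'=y_i'=\lambda^{3i},\qquad x_i=\lambda^{3i+\alpha_i},\qquad y_i=\lambda^{3i-\alpha_i},\qquad z_m=\lambda^{-3m},
\]
and give the spare columns the values $x=\lambda^{3N+3},\lambda^{3N+4},\dots$. These values increase strictly along each side, so Lemma~\ref{lem:degenerate} applies. The coefficients of the polynomials in that lemma are rational functions of $\lambda$. Set $\varepsilon=\lambda^{-M}$, where $M$ is a large integer. Then the lowest term of each polynomial dominates as $\lambda\to\infty$. Hence the configuration lies in $\Gr_{>0}(3,n)$ for all large $\lambda$. By \eqref{eq:bulge}, we may also assume that $Q\to1$ for every triple $(X,Y,Z)$.

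Let $\pi^J(I)$ be the degree of the rational function $p_I(\lambda)$. Then
\[
\langle R,\pi^J\rangle=\lim_{\lambda\to\infty}\frac{\log R}{\log\lambda}
\]
for every monomial $R$, also with real exponents. This is nonpositive when $R$ is bounded, so $\pi^J\in\C_{3,n}$ by Proposition~\ref{prop:polar}. For every triple we have $\langle Q,\pi^J\rangle=0$, and so \eqref{eq:sandwich} gives $\langle H,\pi^J\rangle=|\deg_\lambda xyz|$. Finally, $x_i'y_j'z_{i+j}=1$ and $x_iy_jz_{i+j}=\lambda^{\alpha_i-\alpha_j}$. Thus $\pi^J\in\F$, and $\langle H_{ij},\pi^J\rangle=|\alpha_i-\alpha_j|=\delta^J_{ij}$. \qed

\para{5.4. Proof of Theorem~\ref{thm:equiv}.}
Clearly (1) implies (2). The points $\pi^J\in\C_{3,n}$ of Section~5.3 satisfy $\langle R_\gamma,\pi^J\rangle=\gamma\cdot\delta^J$, so (2) implies (3).

Assume (3). By \eqref{eq:sandwich}, we have $|\log H_{ij}-h(\ell_{ij})|\leq2\log Q_{ij}$ and $\log E_{ij}\geq h(\ell'_{ij})+h(\ell_{jj})+h(\ell'_{jj})$. Together with \eqref{eq:logistic}, this yields
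\[
\log R_\gamma\leq\int_\R\sum_{i<j}\Big(\gamma_{ij}|\ell_{ij}+v|-|\gamma_{ij}|\big(|\ell'_{ij}+v|+|\ell_{jj}+v|+|\ell'_{jj}+v|\big)\Big)\,d\mu(v).
\]
The identity \eqref{eq:key} remains true when $v$ is added to each of its four $\ell$'s. By the triangle inequality, the integrand is therefore at most $\sum_{i<j}\gamma_{ij}|a_i-a_j|$. This is nonpositive by (3) and \eqref{eq:line}, which proves (1). \qed

\para{5.5. Proof of Theorem~\ref{thm:gens}.}
For (1), take $N=\lfloor(n-2)/6\rfloor\geq3$, and rename the last two elements of $[N]$ as $0$ and $\infty$. For $1\leq i\leq N-2$, consider the linear form
\[
\phi_i(d)=d_{0i}+d_{i\infty}-d_{0\infty}.
\]
It vanishes on every cut that separates $0$ from $\infty$. On any other cut, it equals $2$ if $i$ is separated from $\{0,\infty\}$, and $0$ otherwise. So the equations $\phi_i=0$ and $d_{0\infty}=1$ cut out of $\Cut_N$ the convex hull of the cuts that separate $0$ from $\infty$. The linear map
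\[
d\longmapsto\big(\tfrac12(d_{0i}+d_{0j}-d_{ij})\big)_{1\leq i,j\leq N-2},\qquad\text{where } d_{ii}=0,
\]
sends such a cut to $bb^T$, with $b_i=d_{0i}$. Every $b\in\{0,1\}^{N-2}$ occurs.

By Theorem~\ref{thm:face}, the correlation polytope is thus a linear image of the intersection of $\C_{3,n}$ with an affine subspace. If $\B_{3,n}$ has $g$ generators, then $\C_{3,n}$ is defined by $g$ inequalities. Theorem~\ref{thm:KW} gives $g\geq1.5^{N-2}\geq1.5^{(n-19)/6}$.

For (2), we may assume $m\geq5$. The map $\Gr_{>0}(3,n)\to\Gr_{>0}(3,m)$ that keeps $m$ given columns is surjective, since a new vertex can be inserted next to any edge of a convex polygon. So a ratio on these columns is bounded exactly when it lies in $\B_{3,m}$. Let $g_m$ be the number of generators of this polyhedral cone. The bounded ratios on at most $m$ columns then generate a cone with at most $g_m\binom nm$ generators. For large $n$, part (1) shows that this cone is smaller than $\B_{3,n}$. As $\B_{3,n}$ is rational, one of its integer generators lies outside it. \qed

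\para{5.6. Proof of Theorem~\ref{thm:hard}.}
By Proposition~\ref{prop:polar}, a ratio $R$ is unbounded exactly when some solution $\pi$ of \eqref{eq:dressian} has $\langle R,\pi\rangle\geq1$. For $k=3$ there are $O(n^5)$ such relations. A certificate specifies, for each of them, a term that attains the maximum. What remains is a system of linear equations and inequalities of polynomial size, whose feasibility can be tested in polynomial time. Hence boundedness is in coNP.

For hardness, let $G$ be a graph with vertex set $[N-2]$ and $q$ edges, and let $1\leq K\leq q$. With the notation of Section~5.5, define $\gamma$ by
\[
\gamma\cdot d=\sum_{ij\in G}d_{ij}-(K-1)\,d_{0\infty}-q\sum_{i=1}^{N-2}\phi_i(d).
\]
On a nonzero cut that does not separate $0$ from $\infty$, this is at most $q-2q<0$. On a cut that does separate them, it is the number of edges of $G$ that are cut, minus $K-1$. So $\gamma$ satisfies condition (3) of Theorem~\ref{thm:equiv} exactly when $G$ has no cut with at least $K$ edges. The ratio $R_\gamma$ on $\Gr(3,6N+2)$ is computable in polynomial time, and its exponents are bounded by a polynomial in $N$. Both hardness statements now follow from Theorem~\ref{thm:equiv} and \cite{GJS}. \qed

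\section{Outlook}

We end with two questions that our arguments do not answer.

\para{6.1. Bounding constants.}
A product of primitive ratios is at most $1$, and by Theorem~\ref{thm:equiv} so is every bounded $R_\gamma$. We do not know whether every bounded ratio on $\Gr(3,n)$ is at most $1$, and we do not claim that the constant $2$ in Theorem~\ref{thm:nine} is optimal. By Proposition~\ref{prop:polar}, the question is whether the vector $(\log p_I)_I$ always lies in $\C_{3,n}$. A positive answer would be an analogue of \eqref{eq:logistic} for arbitrary convex polygons.

\para{6.2. The number of columns.}
Theorem~\ref{thm:gens}(2) comes from a count, and says little about how many columns an extreme ray of $\B_{3,n}$ must involve. It would be interesting to know whether, for every $n\geq9$, some extreme ray involves all $n$ columns.

\appendix

\section{A lemma on deleting a column}

\begin{Lemma}\label{lem:delete}
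Let $2\leq k\leq n-2$. If $\Gr(k,n+1)$ has the factorization property, then so does $\Gr(k,n)$.
\end{Lemma}

\begin{proof}
View a $k$-subset $I\subset[n+1]$ as a word in $0$ and $1$. Let $\kappa(I)\subset[n]$ be obtained by deleting the last $0$, and let $\nu(I)$ be the number of $1$'s that follow this $0$. Extend $\kappa$ multiplicatively and $\nu$ additively to ratios. Consider a primitive ratio $u=u_{ij}(S)$ on $\Gr(k,n+1)$, with $i<j$. There are four cases.
\begin{enumerate}
\item Suppose $j\leq n$, and some index greater than $j+1$ is missing from $S$. The same $0$ is deleted from all four words. Thus $\kappa(u)$ is primitive and $\nu(u)=0$.
\item Suppose $j\leq n$, and $S$ contains all indices greater than $j+1$. Then $\kappa(I)$ does not depend on the choice between $j$ and $j+1$, and $\nu(I)$ does not depend on the choice between $i$ and $i+1$. Thus $\kappa(u)=1$ and $\nu(u)=0$.
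\item Suppose $j=n+1$, and some element of $\{i+2,\dots,n\}$ is missing from $S$. Let $m$ be the largest one. Then $\kappa(u)=U_S(i,i+1;m,1)$ and $\nu(u)=0$.
\item Suppose $j=n+1$ and $\{i+2,\dots,n\}\subset S$. Then $\nu(u)=1$.
\end{enumerate}
Let $R$ be a bounded ratio on $\Gr(k,n)$. It is also bounded on $\Gr_{>0}(k,n+1)$, so it is a product of primitive ratios there. Since $R$ does not involve the index $n+1$, we have $\nu(R)=0$ and $\kappa(R)=R$. The first equality excludes factors of type (4). Applying $\kappa$ to the factorization, and using Section~2.2 for the factors of type (3), we write $R$ as a product of primitive ratios on $\Gr(k,n)$.
\end{proof}

\end{document}
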